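# On Lovelock galileon black holes without fine tuning

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Lovelock gravity with a shift symmetric scalar whose gradient couples to the Lovelock tensors. Its known hairy Boulware–Deser black holes have $g_{tt}g_{rr}=-1$, require relations between the couplings, and have a scalar velocity $q$ fixed by the action. We remove these restrictions. In any dimension we reduce the static field equations to two explicit first order equations, and prove that black holes with a scalar regular on the future event horizon exist for open sets of couplings. With flat asymptotics all higher order couplings are arbitrary and $q$ is primary hair. With de Sitter or anti-de Sitter asymptotics we obtain explicit sufficient inequalities. We also find self tuning de Sitter black holes whose scalar is regular on the future event horizon and the future cosmological horizon at once, which is impossible for the tuned solutions. The degenerate five dimensional case of the reduction is integrated in closed form, and gives spherical Lifshitz black holes with two free parameters.

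## I. Introduction

Theories with second order field equations play a central part in the study of modified gravity. For a metric alone they were classified by Lovelock [1], and their static black holes were found by Boulware and Deser and by Wheeler [2]. Adding a scalar leads to Horndeski theory and its higher dimensional galileon extensions [3]. A shift symmetric scalar is subject to the no hair argument of Hui and Nicolis [4], which the coupling $G^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi$ evades. The first solutions with this coupling had a static scalar which is not smooth at the horizon [5]. Babichev and Charmousis cured this by letting the scalar grow linearly in time [6]. They also reduced the general static problem in four dimensions to a cubic equation and a quadrature (see also [7,8]).

In higher dimensions the other Lovelock tensors can couple to the scalar in the same way. Charmousis and Tsoukalas [9] studied the five dimensional theory and dressed the Boulware–Deser metric with a regular time dependent scalar. Takahashi, Suyama and Kobayashi [10] extended this solution to every dimension and Lovelock order. To solve the equations with several orders present, both papers set $g_{tt}g_{rr}=-1$, which confines the couplings to a set of measure zero. Later exact solutions that we know of belong to other actions, with conformal couplings [11], beyond Horndeski terms [12], or cubic and quartic self interactions [13].

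Our aim is to decide whether the black holes of [9,10] depend on this tuning. We consider, in $D=n+1\ge4$ dimensions, the action

$$
I=\int d^Dx\sqrt{-g}\,\sum_{k=0}^{K}\Big(\alpha_k\mathcal L_k+\beta_kH_{(k)}^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi\Big),\qquad 2K\le n. \tag{1.1}
$$

Here $\mathcal L_k=1,\ R,\ R^2-4R_{\mu\nu}R^{\mu\nu}+R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma},\dots$ are the Lovelock densities, and $H_{(k)}^{\mu\nu}=-\frac12g^{\mu\nu},\ G^{\mu\nu},\dots$ are the corresponding Lovelock tensors. The couplings enter the static problem through two polynomials,

$$
A(x)=\sum_ka_kx^k,\qquad B(x)=\sum_kb_kx^k,\qquad (a_k,b_k)=\frac{(n-1)!}{(n-2k)!}\,(\alpha_k,\beta_k). \tag{1.2}
$$

In the notation of [9], $\alpha_k=(-2\Lambda,\zeta,\alpha)$ and $\beta_k=(2\eta,\beta,\delta)$, so that in five dimensions

$$
A=-\tfrac12\Lambda+3\zeta x+6\alpha x^2,\qquad B=\tfrac12\eta+3\beta x+6\delta x^2. \tag{1.3}
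$$

The solutions of [9,10], with horizon curvature $\kappa$ and scalar velocity $q$, require constants $c$ and $y$ such that

$$
a_k=(c+ky)\,b_k\quad(0\le k\le K),\qquad q^2=\kappa y. \tag{1.4}
$$

We call such couplings *tuned*. Generically (1.4) imposes $K-1$ relations and fixes $q$. In five dimensions the relation is $\eta(\alpha\beta-2\delta\zeta)=\beta\delta\Lambda$.

We will show that none of these relations is needed. In the next section we reduce the field equations for arbitrary couplings. In section III we integrate them exactly in two untuned cases. In section IV we prove the existence of flat, anti-de Sitter and de Sitter black holes, from the horizon out to infinity, for open sets of couplings. We conclude in section V. Two facts about the reduced system are proved in the appendices.

## II. Static solutions and their reduction to a first order system

We take

$$
ds^2=-h\,dt^2+\frac{dr^2}{f}+r^2d\Omega_\kappa^2,\qquad h=N^2f,\qquad \phi=qt+\psi(r), \tag{2.1}
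$$

where $d\Omega^2_\kappa$ has constant curvature $\kappa=0,\pm1$. A prime denotes $d/dr$ along a solution, and a variable in subscript denotes a partial derivative. We introduce

$$
x=\frac{\kappa-f}{r^2},\qquad Y=-(\partial\phi)^2,\qquad \nu=\frac{N'}{N},\qquad s=\frac{q^2}{N^2},\qquad u=(f\psi')^2=s-Yf, \tag{2.2}
$$

together with $M=r^nB(x)$ and $P=r^{n-2}B_x(x)$.

The $(tr)$, $(rr)$ and $(tt)$ equations are Eqs. (37)–(39) of [10]. Performing the sums over Lovelock orders, and using the first equation in the other two, they read

$$
M'=2Pf\nu,\qquad\text{or equivalently}\qquad B_x\frac{fh'}{rh}=nB-2xB_x, \tag{2.3}
$$

$$
\Big(A_x-YB_x-\frac{u}{r^2}B_{xx}\Big)\frac{fh'}{rh}-nA+2xA_x+\frac{u}{r^2}\big[(n-2)B_x-2xB_{xx}\big]=0, \tag{2.4}
$$

$$
(r^nA-uP)'=\nu P\,(s+u). \tag{2.5}
$$

They imply all the other field equations [10]. Indeed (2.3) sets the radial shift current to zero, and the angular equations then follow from the Bianchi identity.

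We assume throughout that $B_x\neq0$ on the solution. Then $x$, $f$ and $P$ are functions of $(r,M)$, with

$$
r\,x_r=-\ell,\qquad x_M=\frac{1}{r^2P},\qquad \ell(x)\equiv\frac{nB}{B_x}.
$$

Define

$$
U=A-YxB_x,\qquad T=(n-2)B_x^2-nBB_{xx}, \tag{2.6}
$$

and regard the quantity differentiated in (2.5) as a function of four independent variables,

$$
Q(r,M,Y,s)=r^nA+YPf-sP=r^nU-(s-\kappa Y)P .
$$

Its partial derivative in $r$ is

$$
Q_r=\frac{r^{n-1}}{B_x}\Big[n(UB_x-BU_x)-T\,\frac{s-\kappa Y}{r^2}\Big]. \tag{2.7}
$$

If we eliminate $h'$ with (2.3) and write $u=s-\kappa Y+r^2xY$, the left hand side of (2.4) becomes exactly $-r^{1-n}Q_r$. Using (2.3) and $s'=-2s\nu$, the chain rule turns (2.5) into $Q_r+Pf\,[Y'+(Y+2Q_M)\nu]=0$. The field equations are therefore equivalent to

$$
Q_r=0,\qquad M'=2Pf\nu,\qquad Y'=-(Y+2Q_M)\,\nu . \tag{2.8}
$$

The first of these is algebraic and linear in $s$. Suppose that $T\neq0$, and define the following rational functions of $(x,Y)$:

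$$
\begin{gathered}
\omega=\frac{n(UB_x-BU_x)}{T},\qquad Z=Y+\frac{2(U_x-\omega B_{xx})}{B_x},\qquad \Gamma=2\omega-\ell\,\omega_x,\\
\Delta_0=2\omega_x+2Y-Z,\qquad \Delta_1=2\omega-2x\,\omega_x-Z\,\omega_Y .
\end{gathered} \tag{2.9}
$$

Set also $S=\kappa Y+r^2\omega$ and $\Delta=\kappa\Delta_0+r^2\Delta_1$. Equation (2.7) says that

$$
Q_r=P_r\,(S-s),\qquad P_r=r^{n-3}\,T/B_x. \tag{2.10}
$$

Hence $s=S$, and then $Y+2Q_M=Z$. As a function of $(r,M,Y)$, $S$ obeys $S_r=r\Gamma$ and $PS_M=\omega_x$. The identity $s'=-2s\nu$ thus becomes

$$
S_r+\Delta\,\nu=0,\qquad \Delta=2S+2PfS_M-ZS_Y . \tag{2.11}
$$

We arrive at a closed system for $x$ and $Y$, followed by a quadrature for $N$:

$$
rx'=-\ell-\frac{2f\,\Gamma}{\Delta},\qquad rY'=\frac{r^2Z\,\Gamma}{\Delta},\qquad r\nu=-\frac{r^2\Gamma}{\Delta},\qquad f=\kappa-r^2x. \tag{2.12}
$$

Conversely, $N^2S$ is constant along any solution of (2.12). We then recover a solution of the field equations with

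$$
q^2=N^2S,\qquad u=r^2(xY+\omega). \tag{2.13}
$$

Notice that (2.12) has no singularity at $f=0$. If $u>0$ at a zero of $f$, then $S>0$ there, so $q$ is real and we take $q>0$. Put $\sigma=f\psi'$, so that $\sigma^2=u$. In the Eddington–Finkelstein coordinates $v_\pm=t\pm\int dr/(Nf)$ we have

$$
ds^2=-N^2f\,dv_\pm^2\pm2N\,dv_\pm dr+r^2d\Omega^2_\kappa,\qquad d\phi=q\,dv_\pm-\frac{Y\,dr}{\sigma\pm q/N}. \tag{2.14}
$$

The scalar is therefore regular on a future event horizon if $\sigma=+q/N$ there, and on a future cosmological horizon if $\sigma=-q/N$ there.

By a *hairy black hole* we mean a solution with $q>0$ such that:

- $f$, $Y$, $\sigma$ and $N>0$ are real analytic on an open interval containing $[r_h,\infty)$;
- $f(r_h)=0$, $f'(r_h)>0$ and $\sigma(r_h)>0$.

When $u>0$ throughout we simply take $\sigma=\sqrt u$.

Let us finally locate the known solutions. Let $x_0\ne0$ be a simple root of $B$. For arbitrary couplings there are unique numbers $c$ and $y$ such that

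$$
A=cB+y\,xB_x+O\big((x-x_0)^2\big). \tag{2.15}
$$

It follows that

$$
\omega(x,y)=O\big((x-x_0)^2\big),\qquad \omega_Y(x_0)=-\frac{nx_0}{n-2},\qquad Z(x_0,y)=Z_0\equiv2c+y. \tag{2.16}
$$

Hence $x=x_0$, $Y=y$, $N=1$ solves the equations. This is the self tuned vacuum, whose curvature $x_0$ does not depend on the $\alpha_k$. On it,

$$
\Delta=\kappa(2y-Z_0)+\frac{n}{n-2}\,x_0Z_0\,r^2. \tag{2.17}
$$

The tuning (1.4) says that the remainder in (2.15) vanishes identically. Then $\omega(x,y)=\Gamma(x,y)=0$ for all $x$, and $Y=y$, $N=1$, $M=\text{const}$ are the solutions of [9,10].

## III. Exact solutions away from the tuned couplings

### A. Five dimensional case

For (1.3) the polynomial $T$ is the constant $6(3\beta^2-4\delta\eta)$. In five dimensions the system (2.12) therefore applies unless

$$
3\beta^2=4\delta\eta . \tag{3.1}
$$

We now integrate this remaining case for $\beta\delta\neq0$. Write

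$$
B=b\,(x-x_0)^2,\qquad A=A_0+A_1(x-x_0)+A_2(x-x_0)^2,\qquad b=6\delta,\qquad x_0=-\frac{\beta}{4\delta}.
$$

The locus (3.1) appears in [9] together with the tuning relation, which here reads $A_0=0$. We take instead any $\zeta$, $\Lambda$, $\alpha$ with $A_0\neq0$.

Let $z=r^2$ and $p=z(x-x_0)$. Then $M=bp^2$, $P=2bp$, $f=\kappa-p-x_0z$, and

$$
Q=A_0z^2+A_1zp+A_2p^2+2bp\,(Yf-s).
$$

The three equations (2.8) become

$$
2bx_0\,Yp=2A_0z+A_1p,\qquad p'=2f\nu,\qquad (Yp)'=\Big[Yp+2s-\frac{A_1z+2A_2p}{b}\Big]\nu. \tag{3.2}
$$

Differentiating the first one shows that $z'=2r$ is a multiple of $\nu$. So $\nu\ne0$, and $N$ can serve as the radial coordinate. Eliminating $Yp$, we obtain a linear system,

$$
N\frac{dp}{dN}=2(\kappa-p-x_0z),\qquad N\frac{dz}{dN}=z+\gamma p+\frac{1}{A_0}\Big(\frac{2bx_0q^2}{N^2}-\kappa A_1\Big), \tag{3.3}
$$

where $\gamma=(3A_1-4x_0A_2)/(2A_0)$. Its exponents $\lambda$ and $-1-\lambda$ are the roots of $(\lambda-1)(\lambda+2)=-2x_0\gamma$. For $\lambda\notin\{1,0,-\frac12,-1,-2\}$ the general solution is

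$$
\begin{aligned}
r^2&=\frac{\kappa\,(4x_0A_2-A_1)}{A_0\lambda(\lambda+1)}+C_1N^{\lambda}+C_2N^{-1-\lambda},\\
h&=-x_0\Big[\frac{\lambda}{\lambda+2}\,C_1N^{\lambda+2}+\frac{\lambda+1}{\lambda-1}\,C_2N^{1-\lambda}\Big]-\frac{4bx_0^2\,q^2}{A_0(\lambda-1)(\lambda+2)},\\
Y&=\frac{1}{2bx_0}\Big(A_1+\frac{2A_0r^2}{p}\Big),\qquad f=\frac h{N^2},\qquad p=\kappa-f-x_0r^2 .
\end{aligned} \tag{3.4}
$$

At the excluded values of $\lambda$, (3.3) is still elementary and logarithms may appear.

To exhibit black holes, take $\alpha,\beta,\delta>0$ and $\zeta\ge\alpha\beta/\delta$, with $\Lambda$ negative enough that $A_0>0$. Then $x_0<0$, $A_1\ge0$ and $A_2>0$, so that $\gamma>0$ and we can choose $\lambda>1$. Set $C_1=1$, which normalizes $t$, and let $C_2\le0$ and $q>0$.

Both $r^2$ and $h$ now increase with $N$, and $h$ has a single simple zero $N_h$. At this zero,

$$
|C_2|\,N_h^{-1-\lambda}<\frac{\lambda(\lambda-1)}{(\lambda+1)(\lambda+2)}\,N_h^\lambda .
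$$

Since $N_h\to\infty$ when $q$ or $|C_2|$ grows, so does $r_h^2$. We may therefore assume that $r_h^2>0$ and $p(r_h)=\kappa+|x_0|r_h^2>0$. Outside the horizon $p$ increases, by (3.3). Hence $Y$ is finite and negative there, and $u=s-Yf>0$.

*Thus (3.4) contains a two parameter family of hairy black holes for each $\kappa=0,\pm1$.* At large $r$ we have $f\propto r^2$ and $h\propto r^{2+4/\lambda}$, so they are asymptotically Lifshitz with dynamical exponent $1+2/\lambda$. A Lifshitz black hole with a time dependent scalar and exponent $1/3$ was found for $K=1$ in [8].

### B. Black branes in arbitrary dimension

Now let the dimension and the couplings be arbitrary, with $T\neq0$, and set $\kappa=q=0$. By (2.13) we have $\omega=0$. This is linear in $Y$, with $\omega_Y=-nJ/T$, and gives

$$
Y=Y_*(x)=\frac{AB_x-BA_x}{J},\qquad J=xB_x^2-BB_x-xBB_{xx}. \tag{3.5}
$$

Let $Z_*=Z(x,Y_*)$. On the curve (3.5) we have $\omega_x=-\omega_YY_{*x}$, whence

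$$
\Gamma=\ell\,\omega_YY_{*x},\qquad \Delta_1=-\omega_Y(Z_*-2xY_{*x}).
$$

The system (2.12) is then tangent to the curve, and reduces to

$$
rx'=-\frac{\ell\,Z_*}{Z_*-2xY_{*x}},\qquad d\ln N=-\frac{dY_*}{Z_*}. \tag{3.6}
$$

On the curve we also have $Z_*=Y_*+2U/B$ and $\partial_x(U/B)=0$ at fixed $Y$, so that $Z_{*x}=(1-2xB_x/B)\,Y_{*x}$. With (3.6) this shows that $r^nNBZ_*$ is constant. The solution, parametrized by $x$, is

$$
N=\exp\Big(-\!\int\frac{dY_*}{Z_*}\Big),\qquad r^n=\frac{\text{const}}{NBZ_*},\qquad f=-r^2x,\qquad \psi'^2=-\frac{Y_*}{f}. \tag{3.7}
$$

The only integral left is that of a rational function.

Suppose that $B$ has a root $x_0<0$ and that

$$
B_x\,T\,J\ne0,\qquad Y_*<0,\qquad Z_*\,(Z_*-2xY_{*x})>0\qquad\text{on }[x_0,0]. \tag{3.8}
$$

Then $x$ decreases strictly from $0$ at the horizon to $x_0$ at infinity, and (3.7) is an anti-de Sitter black brane with a real scalar. As in [5], this static scalar is not smooth at the horizon. We repair this in section IV B.

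## IV. Scalar tensor Lovelock black holes without fine tuning

We now construct global solutions of (2.12), normalized by $N(\infty)=1$. For curved asymptotics we use three facts, which are proved in the appendices. In the first two, $x_0\neq0$ is a simple root of $B$ and $Z_0\ne0$.

**(a)** In the variables $(x,Y,\xi=r^{-2})$, with time $\ln r$, the point $(x_0,y,0)$ is a hyperbolic sink. Solutions in its basin have $x-x_0$, $Y-y$ and $N-1$ of order $r^{-2}$. We call them asymptotically locally (anti-)de Sitter.

**(b)** Near infinity, those solutions which have $q^2=\kappa y$ form a smooth one parameter family, which contains the vacuum. They have the standard fall off

$$
f=\kappa-x_0r^2-\frac{\mu}{r^{n-2}}+O(r^{2-2n}),\qquad N=1+O(r^{-2n}). \tag{4.1}
$$

**(c)** If a solution with constant $M$, $Y$ and $N$ meets a simple zero of $\Delta$, then it belongs to a smooth one parameter family of solutions which cross $\Delta=0$ analytically.

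The families in (b) and (c) persist, and vary smoothly, under arbitrary small changes of the couplings.

### A. Asymptotically flat solutions

Let $\kappa=1$, $a_0=b_0=0$ and $b_1\ne0$, with all other couplings arbitrary. Fix any $q>0$ with $3b_1q^2\ne2a_1$. Near $x=0$ the functions (2.9) are analytic, and

$$
\omega=\frac{n\,(a_1b_2-a_2b_1+Yb_1b_2)}{(n-2)\,b_1^2}\,x^2+O(x^3),\qquad \Delta_0=3Y-\frac{2a_1}{b_1}+O(x). \tag{4.2}
$$

Moreover $\ell-nx$, $\Gamma$ and $\Delta_1$ are all divisible by $x^2$.

Introduce a length $L$, and set

$$
\rho=L/r,\qquad \epsilon=L^{-2},\qquad x=\epsilon\,m\,\rho^n .
$$

Then $r^2x=m\rho^{n-2}$, and $\Delta=3Y-2a_1/b_1+O(\epsilon)$. By (2.12), each of $rm'/m=n+rx'/x$, $rY'$ and $r\nu$ is $x$ times an analytic function of $(m,Y,\rho,\epsilon)$. Therefore

$$
\frac{d}{d\rho}\,(m,Y,\ln N)=\epsilon\,\rho^{n-1}\,\mathbf G(m,Y,\rho,\epsilon), \tag{4.3}
$$

where $\mathbf G$ is analytic near the compact set $m=1$, $Y=q^2$, $0\le\rho\le2$, $\epsilon=0$.

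Infinity is thus a regular point, and we prescribe $(m,Y,N)=(1,q^2,1)$ there. For small $\epsilon$ the solution exists on $0\le\rho\le2$ and is $C^1$ close to these constants. So $f=1-m\rho^{n-2}$ has exactly one zero, which is simple and lies near $\rho=1$. Also $u=r^2x\,(Y+\omega/x)$ is positive, and $N^2S$ equals its limiting value $q^2$.

*For every such theory and every such $q$, there is therefore an asymptotically flat hairy black hole for each sufficiently large mass parameter $\mu=L^{n-2}$.*

To leading order $\Gamma=-2(n-1)\omega$. Integrating the equation for $\nu$, we find

$$
f=1-\frac{\mu}{r^{n-2}}+O(r^{2-2n}),\qquad
N=1+\frac{n\,(a_2b_1-a_1b_2-q^2b_1b_2)}{(n-2)\,b_1\,(3b_1q^2-2a_1)}\,\frac{\mu^2}{r^{2n-2}}+\dots \tag{4.4}
$$

Unless $3a_2b_1=5a_1b_2$, this coefficient depends on $q$ at fixed $\mu$, so $q$ is primary hair. In five dimensions

$$
N=1+\frac{4\,[\alpha\beta-\delta(\zeta+\beta q^2)]}{\beta\,(3\beta q^2-2\zeta)}\,\frac{\mu^2}{r^6}+\dots
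$$

The velocity found in [9] is the one for which the bracket vanishes. The asymptotically flat solution of [9] is thus one member of a continuous family in $q$.

### B. Anti-de Sitter solutions

Assume (3.8) and take any $\kappa$. In the variables $(x,Y,\xi)$ the system is autonomous, with denominator $\kappa\xi\Delta_0+\Delta_1$; see (A.1). The brane (3.7) is an orbit in the invariant plane $\xi=0$. It starts at $(0,Y_*(0),0)$, meets no zero of the denominator, and ends at the sink (a).

Now start an orbit at a horizon of radius $r_h$, that is, at $\xi=r_h^{-2}$ and $x=\kappa\xi$. Since $\omega_Y(0)\ne0$, we can label the initial value of $Y$ by

$$
\tau=S(r_h)/r_h^2=xY+\omega .
$$

For small $\xi$ and $\tau$, the orbit stays uniformly close to the brane orbit and falls into the same sink. In particular $Y<0$ along it.

On the brane, $f/r^2=\kappa\xi-x$ leaves zero with positive slope and increases to $|x_0|$. On the nearby orbit $f$ therefore has a simple zero at $r_h$ and is positive beyond. If $\tau>0$, then $s>0$, and $u=s-Yf>0$ for all $r\ge r_h$.

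Finally, $q^2/r_h^2=\tau N(r_h)^2$. The factor $N(r_h)$ is positive and continuous in $(\xi,\tau)$, because the integral of $\nu$ converges uniformly near the sink. Hence $q/r_h$ takes every sufficiently small positive value.

*Under the inequalities (3.8) there are thus constants $r_0,\varepsilon>0$ such that, for each $\kappa=0,\pm1$, each $r_h>r_0$ and each $0<q<\varepsilon r_h$, an asymptotically locally anti-de Sitter hairy black hole exists.* For $\kappa=-1$ and large $r_h$ this range includes $q^2=-y$, which gives the fall off (4.1).

As an example, take $D=5$ and $\delta=0$, with

$$
\zeta,\beta,\eta>0,\qquad \Lambda<-\frac{\zeta\eta}{\beta},\qquad 0<\alpha\le\frac{3\zeta\beta}{2\eta}. \tag{4.5}
$$

None of these theories is tuned. Here $x_0=-\eta/(6\beta)$, the polynomials $B_x$, $T$ and $J$ are nonzero constants, and

$$
Y_*=\frac{A(x_0)-a_2(x-x_0)^2}{b_1x_0},\qquad Z_*=\frac{2A_x}{b_1}-Y_* .
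$$

On $[x_0,0]$ the numerator of $Y_*$ is at least $a_0+a_1x_0>0$. We also have $A_x\ge0$ and $xY_{*x}\le0$ there. So (3.8) holds, and by openness it holds for all nearby couplings. In particular the galileon coupling to the Gauss–Bonnet tensor is not needed in order to dress a Gauss–Bonnet black hole.

### C. Detuning the Boulware–Deser solution

Consider a tuned hairy black hole with simple horizons, which tends to a simple root $x_0\neq0$ of $B$ with $Z_0\neq0$. Suppose that for $r\ge r_h$ we have $T\ne0$ and $u>0$, and that $\Delta$ has at most one zero, which is simple. We now change all the couplings by small independent amounts.

If $\Delta$ has no zero, continuous dependence on data and parameters gives a two parameter family of nearby solutions on any compact interval. If $\Delta$ has one zero, (c) gives a one parameter family. We choose the interval to begin just inside $r_h$ and to end in the basin (a), so that the solutions extend to infinity. The simple zeros of $f$ and the positivity of $u$ persist on the interval. No new zeros appear beyond it, since $f/r^2$ and $u/r^2$ stay close to $-x_0\ne0$ and $x_0y>0$.

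*Every such black hole therefore survives an arbitrary small detuning of the action.* When $\Delta$ has no zero, (b) shows that a one parameter subfamily keeps the fall off (4.1).

The hypothesis on $\Delta$ holds for all the spherical de Sitter solutions of [9] with $\beta\delta>0$. On these solutions

$$
\Delta=2y-Z_0+Z_0\,j,\qquad j=-r^2\omega_Y=2r^2\Big(x-\frac{b_1B}{b_1^2-4b_0b_2}\Big).
$$

Let $\theta=B_x(x)/B_x(x_0)>0$. Using $rx'=-\ell$, we find

$$
\frac{dj}{d(r^2)}=\frac{2x_0}{\theta}+\frac{b_1}{b_2}\,\frac{(\theta-1)^2(\theta+2)}{2\theta}>0 .
$$

Since $Z_0=\zeta/\beta-\Lambda/\eta$, every nonextremal solution of this kind persists, whatever its mass, provided $\zeta\eta\ne\beta\Lambda$.

### D. Small de Sitter black holes

We can also go far from the tuned couplings. Let $\kappa=1$, $b_K\neq0$ and $n>2K$; the last condition is automatic when $D$ is even. Let $x_0>0$ be a root of $B$ with $Z_0\ne0$. Assume that, at $Y=y$ and for all $x\ge x_0$,

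$$
B_xT\ne0,\qquad xy+\omega>0,\qquad \Delta_0\,\Big(2y-Z+\frac{4\omega}{\ell}\Big)>0, \tag{4.6}
$$

where the last inequality also holds strictly in the limit $x\to\infty$. We construct the solution on the two sides of a small radius $r_1$, to be fixed below. Write $\chi=x-x_0$ and $\hat\chi=\min(\chi,1)$.

*The region $r\ge r_1$.* On the vacuum, $\Delta$ is given by (2.17), and (4.6) implies $y>0$ and $Z_0\ne2y$. If $0<Z_0<2y$, then $\Delta$ has no zero and we take the family (b). Otherwise $\Delta$ has one simple zero. We then take $r_1$ below this zero and use the family (c), which reaches infinity by (a).

In both cases the values $(x,Y)$ at $r_1$ trace a regular curve through $(x_0,y)$. Let $Y_1(r)$ be the first order variation of $Y$ along the family. Linearizing (2.12) with the help of (2.16), we get

$$
rY_1'=\frac{2r^2Z_0\,\omega_Y}{\Delta}\,Y_1=-\frac{r\Delta'}{\Delta}\,Y_1 ,
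$$

so the product $\Delta\cdot Y_1$ is constant. For the family (c) this constant vanishes, because $Y_1$ is finite at $\Delta=0$. For the family (b) it vanishes because $r^2Y_1\to0$, as shown in appendix A. Hence

$$
Y(r_1)-y=O\big(\chi(r_1)^2\big). \tag{4.7}
$$

We use a small $\chi(r_1)>0$ as the parameter. As for the vacuum, $u>0$ in this region and $f$ has exactly one simple zero, the cosmological horizon.

*The region $r\le r_1$.* The numerator of $\omega$ is a Wronskian of polynomials of degree at most $K$, so its degree is at most $2K-2$. The polynomial $T$ has degree $2K-2$, with leading coefficient $K(n-2K)b_K^2$. Thus $\omega$, $Z$, $\Gamma$, $\Delta_0$ and $\Delta_1$ are regular at $x=\infty$. For $x\ge x_0$ and $Y$ near $y$, they and their $Y$ derivatives are bounded. Furthermore $\Gamma(x,y)=O(\hat\chi^2)$.

The ratio $\ell/\chi$ lies between two positive constants. So (4.6) provides a constant $k_0>0$ such that, at $Y=y$,

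$$
V(x)\equiv\ell+\frac{2\Gamma}{\Delta_0}=\frac{\ell}{\Delta_0}\Big(2y-Z+\frac{4\omega}{\ell}\Big)\ge2k_0\,\chi .
$$

Consider the domain

$$
r\le r_1,\qquad \chi>0,\qquad r^2x\le2,\qquad |Y-y|\le\varepsilon\hat\chi . \tag{4.8}
$$

In this domain $\Gamma=\Gamma(x,y)+O(\varepsilon\hat\chi)$ and $\Delta=\Delta_0(x,y)+O(\varepsilon+r_1^2)$. Also $|f|\le1$ and $(1-f)\hat\chi\le r_1^2(1+x_0)\chi$. For small $\varepsilon$ and $r_1$, the system (2.12) therefore gives

$$
-rx'=V+O\big((\varepsilon+r_1^2)\chi\big)\ge k_0\chi,\qquad |Y'|\le C\,r\hat\chi, \tag{4.9}
$$

with $C$ independent of $\varepsilon$ and $r_1$. By (4.6) we also have $u=r^2(xY+\omega)>0$. We fix such an $\varepsilon$, and then take $r_1$ small enough that $Cr_1^2<\varepsilon/2$ and $x_0r_1^2<1/2$.

By (4.7), the solution starts with $|Y-y|\le\varepsilon\hat\chi/2$ at $r_1$. As $r$ decreases, $\chi$ increases, so (4.9) gives

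$$
|Y(r)-Y(r_1)|\le Cr_1^2\,\hat\chi(r).
$$

The last inequality in (4.8) therefore stays strict, and the solution can leave the domain only through $r^2x=2$.

It must do so. Otherwise $x\to\infty$ as $r\to0$. Since $rx'=-\ell+O(1)$, we would then have $-rx'/x\to n/K>2$, and $r^2x$ would diverge.

Hence, moving inwards, there is a first radius $r_h$ at which $r^2x=1$. There $x\ge r_1^{-2}$, so that

$$
r_hf'(r_h)=\frac nK-2+O(r_1^2),
$$

which is positive for $r_1$ small. By continuous dependence, $r_h$ is continuous in $\chi(r_1)$ and tends to zero with it.

*Under the inequalities (4.6), an asymptotically locally de Sitter hairy black hole thus exists for every sufficiently small $r_h$. If $|2c|<y$, it has $q^2=y$ and the fall off (4.1).*

For example, take $K=2$, $D\ge6$ and $b_1,b_2>0>b_0$. Any $A$ can be written as $cB+y\,xB_x+e\chi^2$, and the tuned case is $e=0$. We find

$$
T=\tfrac12\big[(n-4)B_x^2+nB_x(x_0)^2\big]>0,\qquad \omega(x,y)=-\frac{n\,e\,B_x(x_0)\,\chi^2}{T}.
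$$

So $xy+\omega>0$ for all $y>0$ and $e\le0$. The constant $c$ enters only through an additive term $2c$ in $Z$. The remaining conditions therefore hold for all large $|c|$.

### E. A scalar regular on both future horizons

When $u>0$ everywhere, $\sigma$ has a fixed sign. By (2.14) the scalar is then regular on the future event horizon and on the *past* cosmological horizon. For a black hole in an expanding universe one wants regularity on both future horizons, so $\sigma$ must change sign between them. Such a turning point was used for degenerate higher order theories in [14], and in an effective theory setting in [15].

The tuned solutions cannot have one. They obey $u=r^2xy$ and $rx'=-\ell(x)$, so a multiple zero of $u$ would force $x\equiv0$. Solutions with nonconstant $N$ can, as we now show.

Start with $\kappa=1$ and $K=1$, in any dimension, and suppose that $x_0>0$ and $|2c|<y$. In terms of the couplings this means

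$$
\frac\eta\beta<0,\qquad 2\,\Big|\frac\Lambda\eta\Big|<\frac\zeta\beta+\frac\Lambda\eta . \tag{4.10}
$$

Rescale $\phi$ so that $2(c+y)=3$, which gives $1<y<3$. With $z=nx_0r^2/(n-2)$, the definitions of section II give

$$
Z=3-Y,\qquad S=Y+z\,(y-Y).
$$

Since $Y'=-Z\nu$, we have $N\propto3-Y$, and so $(3-Y)^2S$ is constant. This is the cubic equation of [6] in our variables. We choose the constant to be $4$, for which the cubic factorizes:

$$
S=\frac{4}{(3-Y)^2},\qquad z=\frac{(Y-1)^2(4-Y)}{(3-Y)^2\,(y-Y)} . \tag{4.11}
$$

As $Y$ runs from $1$ to $y$, $z$ increases from $0$ to $\infty$, with $z_Y>0$. The remaining equation (2.3) reads

$$
\Big(\frac{r^{n-2}f}{S}\Big)'=(n-2)\,r^{n-3}\,\frac{1-z}{S}. \tag{4.12}
$$

Consider the function

$$
E=\frac{r^{n-2}u}{YS}=r^{n-2}\Big(\frac1Y-\frac fS\Big),
$$

which has the sign of $u$. Using $rY'=2z/z_Y$, we get

$$
E'=\frac{r^{n-3}z}{Y^2z_Y}\,\big[(n-2)\,y\,\Theta-2\big],\qquad \Theta=\frac{Yz_Y}{S}.
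$$

With $\theta=Y-1$ and $\theta_0=y-1<2$, equation (4.11) gives

$$
4\Theta=\frac{1+\theta}{\theta_0-\theta}\Big[\theta(4-\theta)+\frac{4\theta}{2-\theta}+\frac{\theta^2(3-\theta)}{\theta_0-\theta}\Big].
$$

On $0<\theta<\theta_0$ the prefactor and the three terms are all positive, with positive derivatives. So $\Theta$ increases from $0$ to $\infty$. It follows that $E$ has exactly one critical point $r_t$, and that it is a nondegenerate minimum.

The integration constant of (4.12) shifts $E$ by a constant, and we fix it by $E(r_t)=0$. Then $u\ge0$, with a single double zero at $r_t$.

The function $r^{n-2}f/S=r^{n-2}/Y-E$ is negative as $r\to0$ and positive at $r_t$. By (4.12) it increases for $z<1$ and decreases to $-\infty$ for $z>1$. Thus $f$ has exactly two zeros, both simple, with $r_h<r_t<r_c$. The choice

$$
\sigma=\operatorname{sign}(r_t-r)\,\sqrt u
$$

is analytic. It equals $+q/N$ at $r_h$ and $-q/N$ at $r_c$, as required. Equation (4.12) also gives $x\to x_0$, so the solution falls into the sink (a), with $Z_0=3-y\neq0$.

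Now switch on arbitrary small higher order couplings. On the solution just found $\Delta\nu=-2r\omega\ne0$, so $\Delta$ has no zero. Continuous dependence and (a) therefore apply as in subsection C, and $E$ keeps a nondegenerate minimum near $r_t$. In the unperturbed theory, varying $f(r_t)$ at fixed $Y(r_t)$ shifts $E$ by a constant, at a nonzero rate. By the implicit function theorem we can thus adjust $f(r_t)$ so that the minimum remains zero, while $Y(r_t)$ stays free. Away from the minimum $u$ remains positive.

*Every Lovelock galileon theory sufficiently close to one obeying (4.10) therefore has a one parameter family of asymptotically locally de Sitter hairy black holes whose scalar is analytic on both future horizons.* This includes the four dimensional Horndeski theories (4.10) themselves.

## V. Conclusions

We have shown that the relations (1.4) come from the ansatz $f=h$, and are not required for the existence of hairy black holes. Without this ansatz the static problem is the first order system (2.12), for which horizons are ordinary points.

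With flat asymptotics this system yields black holes for arbitrary higher order couplings, and the scalar velocity is a second parameter. With curved asymptotics it yields black holes on the explicit open sets (3.8) and (4.6), and around the tuned solutions. The asymptotic curvature is in each case a root of $B$, so self tuning survives without any relation between the couplings. The additional freedom also allows a scalar which is regular on both future horizons. Two untuned cases, (3.4) and (3.7), were integrated exactly.

Our conditions are sufficient, and we do not claim that they are necessary. Far from the exact solutions, the proofs cover large or small horizons and not the whole mass range. The fall off (4.1) is established only for $q^2=\kappa y$, and we have not followed the solutions deep into the interior.

We also make no claim about stability. In [10] an instability of the time dependent solutions was inferred from an unbounded Hamiltonian. That criterion was later shown to depend on the choice of coordinates [16]. For the present solutions the question calls for a study of the causal cones of their perturbations.

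## Appendix A: Behaviour at infinity

Let a dot denote $d/d\ln r$. With $\xi=r^{-2}$, the system (2.12) is

$$
\dot x=-\ell-\frac{2(\kappa\xi-x)\,\Gamma}{\kappa\xi\Delta_0+\Delta_1},\qquad \dot Y=\frac{Z\,\Gamma}{\kappa\xi\Delta_0+\Delta_1},\qquad \dot\xi=-2\xi, \tag{A.1}
$$

and $r\nu=-\Gamma/(\kappa\xi\Delta_0+\Delta_1)$.

At the point $(x_0,y,0)$ we have $T=(n-2)B_x^2\ne0$, and (2.16) gives

$$
\ell=\Gamma=0,\qquad \ell_x=n,\qquad \Gamma_x=0,\qquad \Gamma_Y=2\omega_Y,\qquad \Delta_1=-Z_0\,\omega_Y\neq0 .
$$

The vector field is therefore analytic there and vanishes. In its linearization $\xi$ decouples, with eigenvalue $-2$. The $(x,Y)$ block is triangular, with the distinct eigenvalues $-n$ and $-2$.

In a norm adapted to the eigenvectors, the distance $\varrho$ to the fixed point obeys $\dot\varrho\le-2\varrho+C\varrho^2$. Nearby solutions thus have $\varrho=O(r^{-2})$, locally uniformly in the data and the couplings. Then $r\nu=O(r^{-2})$, and $N$ has a positive limit which depends continuously on them. This proves (a).

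For (b) we replace $Y$ by $w=r^2\omega=s-\kappa Y$, which is possible because $\omega_Y\ne0$. With $\chi=x-x_0$, equation (2.16) shows that $Y-y$, $\Gamma$ and $r\nu$ are all $O(\chi^2+|w|\xi)$. Since $\dot w=(\kappa Z-2s)\,r\nu$, we obtain an analytic system of the form

$$
\dot\chi=-n\chi+O(\chi^2+|w|\xi),\qquad \dot w=O(\chi^2+|w|\xi),\qquad \dot\xi=-2\xi. \tag{A.2}
$$

By (a), $w=q^2-\kappa y+O(r^{-2})$. The solutions with $q^2=\kappa y$ are therefore exactly those which converge to the origin exponentially in $\ln r$.

The eigenvalues at the origin are $-n$, $0$ and $-2$. By the stable manifold theorem [17], these solutions fill a smooth graph $w=w(\chi,\xi)$, which depends smoothly on the couplings. It contains the vacuum $\chi=w=0$. Its tangent vectors decay under the linearized flow. Along the vacuum the variation of $w$ is $r^2\omega_YY_1$, so that $r^2Y_1\to0$, as used in section IV D.

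To obtain the fall off, suppose that $\chi=O(r^{-a})$ with $a>0$. Integrating the second equation of (A.2) from infinity gives

$$
|w(r)|\le Cr^{-2a}+Cr^{-2}\sup_{\tilde r\ge r}|w(\tilde r)| ,
$$

and hence $w=O(r^{-2a})$. The first equation then gives $d(r^n\chi)/d\ln r=O(r^{n-2a})$.

If $2a<n$, this improves the bound to $\chi=O(r^{-2a})$. We start from some $a\le2$ for which doubling never produces $n$, and after finitely many steps we reach $2a>n$. Then $r^n\chi$ has a finite limit $\mu$. A last step with $a=n$ yields $\chi=\mu r^{-n}+O(r^{-2n})$ and $r\nu=O(r^{-2n})$, which is (4.1).

## Appendix B: Crossing a zero of $\Delta$

The argument is the one familiar from the sonic point of spherical accretion [18]. We use the coordinates $(r,M,Y)$ and set $\mathbf e=2Pf\,\partial_M-Z\,\partial_Y$. By (2.8) and (2.11), solutions are orbits of the analytic vector field

$$
\mathbf V=\Delta\,\partial_r-S_r\,\mathbf e,\qquad \Delta=2S+\mathbf e(S).
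$$

Differentiating (2.10) with respect to $Y$ and to $M$, and using $Q_Y=Pf$, $Q_s=-P$ and $Z=Y+2Q_M|_{s=S}$, we find

$$
(Pf)_r=P_rS_Y,\qquad Z_r=2P_rS_M-2P_MS_r .
$$

It follows that

$$
\Delta_r=\mathbf e(S_r)+2\,(1+P_MS_Y)\,S_r. \tag{B.1}
$$

A solution with constant $M$, $Y$ and $N$ is a line in the direction $\partial_r$, on which $S_r=S_{rr}=0$. At a simple zero of $\Delta$ on this line, (B.1) gives $\mathbf e(S_r)=\Delta_r\ne0$. The differentials of $\Delta$ and $S_r$ are then independent. So $\Delta=S_r=0$ defines a smooth curve of zeros of $\mathbf V$, transverse to $\partial_r$. This curve persists for nearby couplings.

From

$$
\mathbf V(\Delta)=\Delta_r\,\Delta-\mathbf e(\Delta)\,S_r,\qquad \mathbf V(S_r)=S_{rr}\,\Delta-\mathbf e(S_r)\,S_r
$$

we read off the eigenvalues $\Delta_r$, $-\Delta_r$ and $0$ at the given point. The first has eigenvector $\partial_r$.

By the stable and unstable manifold theorem [17], each nearby zero of $\mathbf V$ has an analytic separatrix with tangent close to $\partial_r$. It depends smoothly on the zero and on the couplings. These separatrices are graphs over $r$, and they sweep out a regular surface. For the original couplings this surface contains the given line.

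On each separatrix $\Delta$ has a simple zero, at which $S_r$ also vanishes. Hence $\nu=-S_r/\Delta$ is analytic, and (2.8) holds across the zero. This proves (c).
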